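\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\oB}{\overline B}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\Gp}{{\Gamma^+}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Chern roots of linear submanifolds]
{Chern roots of linear submanifolds\\ with application to Euler
characteristics\\ and orbit closures}
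\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the total logarithmic Chern class of any linear submanifold of a
stratum of Abelian differentials into explicit linear terms. The Euler
characteristic turns out to be the integral of $1/((1+\xi)(1+\eta))$ for two
divisor classes $\xi,\eta$ on the ambient stratum, and every Chern number
depends only on the fundamental class. This removes all the boundary data from
the formula of Costantini, M\"oller and Schwab.

As applications we invert their formula, bound the Euler characteristic from
both sides, with a sharp upper bound, and show that a stratum contains only
finitely many orbit closures of bounded Euler characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A linear submanifold of a stratum $\Omega\cM_{g,n}(\mu)$ of Abelian
differentials is the normalization of a closed algebraic substack that looks,
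in period coordinates, like a finite union of complex linear subspaces. All
$\GL_2^+(\mathbb R)$-orbit closures in holomorphic strata are of this kind
(\cite{EMM}, \cite{Fil}). So are strata of $k$-differentials and loci cut out
by residue conditions.

Costantini, M\"oller and Schwab determined the Chern character and the Euler
characteristic of linear submanifolds in \cite[Theorems~1.1--1.3]{CMS},
extending the case of strata treated in \cite{CMZ}. Their formula for the Euler
characteristic runs over the irreducible components of all vertical boundary
strata. For each of them one has to find the level manifolds, the
prong-matchings reached by the submanifold and the graph automorphisms
preserving it. For full strata of $k$-differentials an explicit formula is now
available \cite{CGMSS}. For general linear submanifolds we know of no formula
beyond those in \cite{CMS}. Our main result is that none of this boundary
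information is needed.

To state the results, fix a possibly meromorphic signature
$\mu=(m_1,\dots,m_n)$. Let $B$ be the projectivized stratum and $\oB$ its
compactification by multi-scale differentials \cite{BCGGM}. Let $\cH\to B$ be a
projectivized linear submanifold of pure dimension $d$, put $N=d+1$, and let
$\oH\to\oB$ be the normalization of its closure. A boundary stratum is
\emph{vertical} if its level graph has no horizontal edges. As in \cite{CMS},
the irreducible components $D_\Gp$ of vertical strata of codimension $L$ in
$\oH$ are indexed by a set $\LG_L^+(\cH)$. For $L=1$ such a component has two
numerical invariants: the least common multiple $\ell_\Gamma$ of the
enhancements of the underlying graph, and the unprojectivized dimension
$N_\Gp^\top\in\{1,\dots,d\}$ of its top level. With $\xi=c_1(\cO(-1))$ we define
\[
D_j=\sum_{\substack{\Gp\in\LG_1^+(\cH)\\ N^\top_\Gp=j}}\ell_\Gamma[D_\Gp],
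\qquad \xi_j=\xi+D_1+\dots+D_j .
\]
Characteristic classes are taken in rational cohomology, and Euler
characteristics in the orbifold sense.

\begin{theorem}\label{thm:roots}
The total Chern class of $\cE=\Omega^1_{\oH}(\log\partial\cH)$ is
\[
c(\cE)=\prod_{j=0}^{d}(1+\xi_j).
\]
\end{theorem}

We obtain this by resumming the Chern character formula of \cite{CMS}. The gain
is that the roots $\xi_j$ obey simple relations, which eliminate all but the two
extreme roots from the top Chern class. The extreme roots come from $\oB$. They
are $\xi_0=\xi$ and $\xi_d=\eta$, where
\[
\eta=\xi+\sum_{\Gamma\in\LG_1(B)}\ell_\Gamma[D^B_\Gamma]
\]
is the class of the line bundle generated by the differential on the lowest level.

\begin{theorem}\label{thm:EC}
The Euler characteristic of every projectivized linear submanifold is
\begin{equation}\label{eq:EC}
\chi(\cH)=\int_{\oH}\frac1{(1+\xi)(1+\eta)}
=(-1)^d\sum_{i=0}^d\int_{\oH}\xi^i\eta^{d-i}.
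\end{equation}
More generally, for every partition $d=i_1+\dots+i_k$ there is a tautological
class on $\oB$ whose integral over $\oH$ equals
$\int_{\oH}c_{i_1}(\cE)\cdots c_{i_k}(\cE)$, simultaneously for all linear
submanifolds $\cH$ of dimension $d$.
\end{theorem}

Thus all Chern numbers are linear functions of $[\oH]\in H_{2d}(\oB,\mathbb Q)$.
We do not compute this class, and it cannot be replaced by its image in
$\oM_{g,n}$, see Section~\ref{sec:examples}. The model for \eqref{eq:EC} is the
theorem of Huh and Katz \cite{HK}, which expresses the characteristic polynomial
of a hyperplane arrangement through two divisor classes. A product formula like
Theorem~\ref{thm:roots} is also known in that setting \cite{Che}.

The formula of \cite{CMS} computes Euler characteristics from top powers of
$\xi$. The same relations allow us to invert it. For $\Gp\in\LG_L^+(\cH)$ let
$j_1<\dots<j_L$ be the invariants $N^\top$ of the $L$ divisors containing
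$D_\Gp$, let $\ell_\Gamma$ be the product of their invariants $\ell$, and let
$D^\circ_\Gp$ be the open stratum. For $L=0$ the open strata are the components
of $\cH$.

\begin{theorem}\label{thm:inverse}
For every projectivized linear submanifold,
\begin{align*}
(-1)^dN\int_{\oH}\xi^d&=\sum_{L=0}^d\ \sum_{\Gp\in\LG^+_L(\cH)}
\frac{\ell_\Gamma\,\chi(D_\Gp^\circ)}{(N-j_1)\cdots(N-j_L)},\\
(-1)^dN\int_{\oH}\eta^d&=\sum_{L=0}^d\ \sum_{\Gp\in\LG^+_L(\cH)}
(-1)^L\frac{\ell_\Gamma\,\chi(D_\Gp^\circ)}{j_1\cdots j_L}.
\end{align*}
\end{theorem}

The first identity is an analogue, for all linear submanifolds, of McMullen's
Gauss--Bonnet formula for moduli spaces of flat cone spheres \cite{McM17}.

\medskip
\paragraph{\textbf{Inequalities}}
The class $\xi$ is not nef in general, and the terms of \eqref{eq:EC} can have
either sign. Arapura and Patel \cite{AP} proved that perverse sheaves on
$\cM_{g,n}$ have non-negative Euler characteristic, so
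$(-1)^d\chi(\cH)\geq0$. We determine the size of this number. Put $\nu=2g-2+n$
and let $\kappa_1=\pi_*(c_1(\omega_{\log})^2)$, an ample class on $\oM_{g,n}$
\cite{Cor}.

\begin{theorem}\label{thm:ineq}
Let $d\geq1$. The bundle $\cE$ is nef, and
\begin{equation}\label{eq:ineq}
(d+1)\int_{\oH}\Bigl(\frac{\kappa_1}{2\nu}\Bigr)^d\;<\;(-1)^d\chi(\cH)
\;\leq\;(d+1)\int_{\oH}\eta^d .
\end{equation}
Equality holds on the right if and only if $\oH$ has no vertical boundary
divisor, as is the case for Teichm\"uller curves. Moreover, there is a constant
$C(\mu)$ such that for every partition $d=i_1+\dots+i_k$
\begin{equation}\label{eq:allchern}
(-1)^d\chi(\cH)\;\leq\;\int_{\oH}c_{i_1}(\cE)\cdots c_{i_k}(\cE)
\;\leq\;C(\mu)\int_{\oH}\kappa_1^d .
\end{equation}
\end{theorem}

So $\chi(\cH)$ never vanishes and $K_{\oH}+\partial\cH$ is nef and big. Within a
given stratum, all Chern numbers agree with the degree of $\oH$ up to bounded
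factors.

For $d=1$ the left inequality in \eqref{eq:ineq} is Vojta's canonical class
inequality \cite{Voj}, which Liu \cite{Liu} reproved in strict form using the
Weil--Petersson metric. The higher-dimensional versions we know of, such as
\cite{LTZ}, involve the canonical class of the base. We follow Liu's method and
carry it over to the top Chern class. We do not know the best constant on the
left of \eqref{eq:ineq}. It cannot be improved by more than a factor $6^d$, see
Section~\ref{sec:examples}.

\medskip
\paragraph{\textbf{Application: orbit closures}}
In a fixed genus only finitely many Teichm\"uller curves have bounded area
(\cite{McM09}, \cite{SW}). This extends to all dimensions.

\begin{cor}\label{cor:finite}
Suppose that all $m_i$ are positive. For every $T>0$ only finitely many
$\GL_2^+(\mathbb R)$-orbit closures in $\Omega\cM_{g,n}(\mu)$ satisfy
$|\chi(\cH)|\leq T$.
\end{cor}

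\section{The boundary of linear submanifolds}\label{sec:boundary}

We list the results we use from \cite{CMS}, which rest on \cite{BDG} and
\cite{Ben}. We then derive the relations among the $\xi_j$ and compare $\cE$
with the logarithmic cotangent bundle of $\oM_{g,n}$.

\subsection{Level manifolds and normal bundles}\label{sec:recall}
Near a point whose graph has $L$ level passages, an orbifold chart of $\oH$ is
the product of a polydisc with an open subset of a toric variety. The
coordinates of the polydisc are the level parameters $t_1,\dots,t_L$ of $\oB$,
and the vertical divisors are the $\{t_i=0\}$. The sheaf $\cE$ is locally free,
and it is a quotient of the pullback of $\Omega^1_{\oB}(\log\partial B)$. See
\cite[Section~3.5]{CMS} for these facts.

By \cite[Proposition~2.1]{CMS}, the top logarithmic Chern class of a toroidal
compactification computes the signed Euler characteristic of the interior. The
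restriction $\cE|_{D_\Gp}$ is an extension of a trivial bundle by the
logarithmic cotangent bundle of $D_\Gp$. Hence
\begin{equation}\label{eq:GB}
\int_{D_\Gp}c_{d-L}(\cE)=(-1)^{d-L}\chi(D^\circ_\Gp)
\qquad\text{for }\Gp\in\LG_L^+(\cH),\ L\geq0.
\end{equation}

Each $\Gp\in\LG^+_L(\cH)$ has compactified level manifolds
$\cH^{[0]},\dots,\cH^{[-L]}$ and finite surjective maps
\[
D_\Gp\xleftarrow{\ c\ }\cH^s_\Gp\xrightarrow{\ p\ }\prod_{a=0}^L\cH^{[-a]} .
\]
Writing $\dim\cH^{[-a]}=N_a-1$, one has $\sum N_a=N$
\cite[Proposition~3.4 and Section~3.6]{CMS}. The local equations of $\oH$ are
given level by level, so the $N_a$ add up when levels are merged. The divisor
$\delta_a(\Gp)$ that retains only the $a$-th level passage therefore has
\begin{equation}\label{eq:ja}
N^\top_{\delta_a(\Gp)}=j_a=N_0+\dots+N_{a-1}.
\end{equation}
These numbers increase strictly with $a$. In particular the components of $D_j$
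are pairwise disjoint. We call $J=\{j_1,\dots,j_L\}$ the \emph{type} of $\Gp$, so
that
\begin{equation}\label{eq:DJ}
D_J:=\prod_{j\in J}D_j=\sum_{\Gp\text{ of type }J}\ell_\Gamma[D_\Gp].
\end{equation}

Let $\xi^{[-a]}$ be the class on $D_\Gp$ of the line bundle generated by the
differential on level $-a$. Then $c^*\xi^{[-a]}$ is the pullback of the class
$\xi$ of $\cH^{[-a]}$. Similarly, take the vertical divisors of $\oH$ that split
level $-a$, each weighted by its $\ell$. Their pullback under $c$ equals the
pullback under $p$ of the vertical divisors of $\cH^{[-a]}$, weighted in the same
way \cite[Proposition~3.8 and Lemma~3.9]{CMS}. Locally both are defined by the
ratio of scales across the new level passage.

For $L=1$, the normal bundle formula \cite[Proposition~4.4]{CMS} reads
\begin{equation}\label{eq:normal}
\ell_\Gamma\,c_1(\cN_\Gp)=-\xi^{[0]}-c_1(\mathcal L^{[0]})+\xi^{[-1]},
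\end{equation}
where $c_1(\mathcal L^{[0]})$ is the weighted sum of the divisors that split the
top level. Finally, \cite[Proposition~4.1]{CMS} can be stated as
\begin{equation}\label{eq:etapsi}
\eta=(m_1+1)\psi_1+
\sum_{\text{leg $1$ on the top level of }\Gamma}\ell_\Gamma[D_\Gp].
\end{equation}

\subsection{Relations among the roots}

\begin{lemma}\label{lem:restrict}
Let $\Gp\in\LG_1^+(\cH)$ and $j=N^\top_\Gp$. Then $\xi_j|_{D_\Gp}=\xi^{[-1]}$.
The class $c^*\xi_i$ is pulled back from $\cH^{[0]}$ if $i<j$, and from
$\cH^{[-1]}$ if $i\geq j$.
\end{lemma}

\begin{proof}
By \eqref{eq:ja}, a component of $D_i$ meeting $D_\Gp$ splits the top level if
$i<j$ and the bottom level if $i>j$. In the first case $c^*D_i$ is the pullback
of the divisor $D_i$ of $\cH^{[0]}$. In the second case it is the pullback of the
divisor $D_{i-j}$ of $\cH^{[-1]}$. No other component of $D_j$ meets $D_\Gp$. So
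\eqref{eq:normal} says that
\[
D_j=-\xi-(D_1+\dots+D_{j-1})+\xi^{[-1]}\quad\text{on }D_\Gp,
\]
which is the first claim. For the second, use $\xi_i=\xi+D_1+\dots+D_i$ if $i<j$,
and $\xi_i=\xi_j+D_{j+1}+\dots+D_i$ if $i\geq j$.
\end{proof}

Given $J=\{j_1<\dots<j_L\}\subseteq\{1,\dots,d\}$, put $j_0=0$ and $j_{L+1}=N$.
Then $J$ cuts $\{0,\dots,d\}$ into the \emph{blocks}
$I_a=\{j_a,\dots,j_{a+1}-1\}$ for $a=0,\dots,L$.

\begin{prop}\label{prop:vanish}
Let $M$ be a monomial of degree $d-L$ in $\xi_0,\dots,\xi_d$. Then
$\int_{\oH}D_JM=0$, unless for every $a$ the degree of $M$ in the variables of
the block $I_a$ is $|I_a|-1$.
\end{prop}

\begin{proof}
For $J=\{j\}$ this follows from Lemma~\ref{lem:restrict}, since the two level
manifolds have dimensions $j-1$ and $d-j$.

In general, fix $a\geq 1$ and write $D_{j_b}=\xi_{j_b}-\xi_{j_b-1}$ for
$b\neq a$. This involves only variables of index $<j_a$ if $b<a$, and only
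variables of index $\geq j_a$ if $b>a$. By the first case, the integral vanishes
unless $M$ has degree $j_a-a$ in $\xi_0,\dots,\xi_{j_a-1}$. These conditions for
$a=1,\dots,L$ are equivalent to the stated ones.
\end{proof}

\subsection{The forgetful map}
The next statement is natural in view of the logarithmic description of $\oB$ in
\cite{CGHMS}. We check it in coordinates.

\begin{prop}\label{prop:quotient}
The natural map from the pullback of $\Omega^1_{\oM_{g,n}}(\log\partial\cM_{g,n})$
to $\cE$ is surjective.
\end{prop}

\begin{proof}
By Section~\ref{sec:recall} we may assume $\cH=B$. A chart $W$ of $\oB$ from
\cite{BCGGM} has as coordinates the level parameters $t_i$, a parameter $q_e$ for
each horizontal edge, and coordinates on $S=\{t=q=0\}$. The latter parametrize
twisted differentials up to rescaling of each level. Let $\omega$ generate
$\cO(-1)$ on $W$, and put $T_i=t_1^{\ell_1}\cdots t_i^{\ell_i}$, where $\ell_i$
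is the invariant $\ell$ of the $i$-th level passage. Along $S$, the form
$\omega/T_i$ restricts to the twisted differential on level $-i$.

Take a versal deformation of the central pointed curve, with equations
$x_ey_e=f_e$ at the nodes, and pull it back to $W$. If $e$ is horizontal, then
$f_e/q_e$ is a unit. Suppose $e$ goes down from level $-i$ to level $-j$ and has
enhancement $\kappa_e$, and let $x_e$ be the coordinate on the upper branch. Then
\[
\frac{\omega}{T_i}=a_e\,x_e^{\kappa_e}\frac{dx_e}{x_e},\qquad
f_e^{\kappa_e}=b_e\frac{T_j}{T_i},\qquad\text{and hence}\qquad
\frac{\omega}{T_j}=-a_eb_e\,y_e^{-\kappa_e}\frac{dy_e}{y_e}.
\]
Here $a_e$ is a unit near the node and $b_e$ is a unit on $W$.

Let $v$ be a logarithmic tangent vector at the center of $W$ that maps to zero in
the logarithmic tangent space of $\oM_{g,n}$. We have to show $v=0$. The
underlying ordinary tangent vector $\bar v$ is tangent to $S$ and maps to zero in
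the versal base. So the pointed curve and the functions $x_e,y_e$ are constant to
first order along $\bar v$. A differential on an irreducible component $X_w$ is
determined up to scale by its divisor. The derivative along $\bar v$ of the
twisted differential on $X_w$ is therefore $\gamma_w$ times itself, for some
$\gamma_w\in\mathbb C$. Put $\tau_i=\langle dT_i/T_i,v\rangle$.

The numbers $\gamma_w$ at the two ends of a horizontal edge agree, because the
residues match. Consider a vertical edge from $w^+$ down to $w^-$ as above.
Comparing leading coefficients and using $\langle df_e/f_e,v\rangle=0$ gives
\[
\gamma_{w^-}-\gamma_{w^+}=\langle db_e/b_e,v\rangle=\tau_i-\tau_j .
\]
The graph is connected, so $\gamma_w+\tau_i$, where $-i$ is the level of $w$, is
independent of $w$. Thus $\gamma_w$ depends only on the level, which means
$\bar v=0$. Then all $\gamma_w$ vanish and $\tau_i=\tau_0=0$, so
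$\langle dt_i/t_i,v\rangle=0$ for all $i$. Finally,
$\langle dq_e/q_e,v\rangle=\langle df_e/f_e,v\rangle=0$ for horizontal $e$. Hence
$v=0$.
\end{proof}

\section{Chern classes and the Euler characteristic}

In this section we prove the three formulas of the introduction. We write $e_k$
for the $k$-th elementary symmetric polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
By \cite[Theorem~1.2]{CMS}, the Chern character $\ch(\cE)$ agrees in positive
degrees with
\[
e^\xi\sum_{L=0}^d\ \sum_{\Gp\in\LG_L^+(\cH)}(N-j_L)\,\ell_\Gamma\,
\mathfrak i_{\Gp*}\prod_{a=1}^L\td\bigl(\cN_a^{\otimes-\ell_a}\bigr)^{-1}.
\]
Here $j_0=0$, the map $\mathfrak i_\Gp$ is the inclusion of $D_\Gp$, the bundle
$\cN_a$ is the restriction of $\cO(D_{\delta_a(\Gp)})$, and
$\ell_a=\ell_{\delta_a(\Gamma)}$.

On a stratum of type $J$, the class $\ell_ac_1(\cN_a)$ is the restriction of
$D_{j_a}$. The $a$-th factor of the product is thus the restriction of the power
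series $(e^{D_{j_a}}-1)/D_{j_a}$. By \eqref{eq:DJ}, and with $\max\emptyset=0$,
the expression equals
\[
e^\xi\sum_{J\subseteq\{1,\dots,d\}}(N-\max J)\prod_{j\in J}(e^{D_j}-1)
=e^\xi\sum_{k=0}^d\ \sum_{J\subseteq\{1,\dots,k\}}\prod_{j\in J}(e^{D_j}-1)
=\sum_{k=0}^de^{\xi_k}.
\]
Newton's identities now give $c_k(\cE)=e_k(\xi_0,\dots,\xi_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EC}]
Write $P\equiv Q$ if $\int_{\oH}(P-Q)M=0$ for all monomials $M$ in the $\xi_j$.
Proposition~\ref{prop:vanish} gives $\xi^iD_k\equiv0$ for $k\leq i$, and
$\eta^iD_k\equiv0$ for $k>d-i$. Therefore
\[
\xi^i\xi_i\equiv\xi^{i+1}\qquad\text{and}\qquad\eta^i\xi_{d-i}\equiv\eta^{i+1}.
\]
By induction $\xi_0\cdots\xi_{i-1}\equiv\xi^i$ and
$\xi_{i+1}\cdots\xi_d\equiv\eta^{d-i}$. Hence
\[
c_d(\cE)=\sum_{i=0}^d\prod_{j\neq i}\xi_j\equiv\sum_{i=0}^d\xi^i\eta^{d-i},
\]
and \eqref{eq:EC} follows from \eqref{eq:GB} with $L=0$.

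For the second statement, regard the $\xi_j$ as indeterminates and put
$D_j=\xi_j-\xi_{j-1}$. The monomials in $\xi_0,D_1,\dots,D_d$ form a basis of the
polynomial ring. Consider one that involves exactly the $D_j$ with $j\in J$.
Modulo the $D_k$ with $k\notin J$ we have $D_{j_a}=\xi_{j_a}-\xi_{j_{a-1}}$. So
this monomial is $D_J$ times a polynomial in $\xi_{j_0},\dots,\xi_{j_L}$, plus
monomials involving a strictly larger set of the $D_j$.

By descending induction on $|J|$, Theorem~\ref{thm:roots} and
Proposition~\ref{prop:vanish}, every Chern number is a linear combination of the
numbers
\[
A_J=\int_{\oH}D_J\prod_{a=0}^L\xi_{j_a}^{|I_a|-1},
\]
with coefficients depending only on the partition. We claim that
$A_J=\int_{\oH}\Theta_J$ for the tautological class
\[
\Theta_J=\sum_{\Gamma\in\LG_L(B)}\ell_\Gamma\,\mathfrak i_{\Gamma*}
\prod_{a=0}^L\bigl(\xi^{[-a]}\bigr)^{|I_a|-1}
\]
on $\oB$. The $t_i$ are coordinates on $\oH$, so the pullback of $\Theta_J$ is the
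same sum taken over $\LG_L^+(\cH)$. For dimension reasons the summand of $\Gp$
vanishes unless $N_a=|I_a|$ for all $a$, that is, unless $\Gp$ has type $J$. On
strata of type $J$ we have $\xi^{[-a]}=\xi_{j_a}$ by Lemma~\ref{lem:restrict}.
The claim follows from \eqref{eq:DJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
For $1\leq m\leq N$ there is the telescoping identity
\[
(1+\xi_{m-1})^m-\prod_{i=0}^{m-1}(1+\xi_i)
=\sum_{j=1}^{m-1}\bigl((1+\xi_j)^j-(1+\xi_{j-1})^j\bigr)\prod_{i=j}^{m-1}(1+\xi_i),
\]
in which
\[
(1+\xi_j)^j-(1+\xi_{j-1})^j=D_j\sum_{k=0}^{j-1}(1+\xi_{j-1})^k(1+\xi_j)^{j-1-k}.
\]
Multiply the identity by a homogeneous polynomial $F$ of degree $N-m$ in
$\xi_{m-1},\dots,\xi_d$, and integrate. By Proposition~\ref{prop:vanish}, only
the terms of degree $j-1$ in $\xi_{j-1}$ contribute to the $j$-th summand. Thus
\[
m\int F\xi_{m-1}^{m-1}=\int Fe_{m-1}(\xi_0,\dots,\xi_{m-1})
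+\sum_{j=1}^{m-1}\int\Bigl[FD_je_{m-1-j}(\xi_j,\dots,\xi_{m-1})\Bigr]\xi_{j-1}^{j-1}.
\]
The square bracket is homogeneous of degree $N-j$ in $\xi_{j-1},\dots,\xi_d$, so
we can iterate. Starting from $m=N$ and $F=1$ we obtain
\begin{equation}\label{eq:inverse}
\begin{aligned}
N\int_{\oH}\eta^d
&=\sum_J\frac1{j_1\cdots j_L}\int_{\oH}D_J\prod_{a=0}^Le_{|I_a|-1}(\xi_i:i\in I_a)\\
&=\sum_J\frac1{j_1\cdots j_L}\int_{\oH}D_J\,c_{d-L}(\cE).
\end{aligned}
\end{equation}
The last step uses Theorem~\ref{thm:roots} and Proposition~\ref{prop:vanish}.
Together with \eqref{eq:GB} and \eqref{eq:DJ} this is the second formula.

The relations of Proposition~\ref{prop:vanish} are invariant under the
substitution $\xi_j\mapsto\xi_{d-j}$. This substitution fixes the $c_k(\cE)$,
exchanges $\xi$ and $\eta$, and sends $D_j$ to $-D_{N-j}$. Applying it to the
derivation of \eqref{eq:inverse} gives the first formula.
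\end{proof}

\section{Examples and cross-checks}\label{sec:examples}

\subsection{Strata with one zero}
Suppose that $m_1$ is the only non-negative entry of $\mu$. For degree reasons,
every vertex on the lowest level carries a leg of non-negative order. So
\eqref{eq:etapsi} gives $\eta=(m_1+1)\psi_1$, and for every linear submanifold
\[
\chi(\cH)=\int_{\oH}\frac1{(1+\xi)(1+(m_1+1)\psi_1)}.
\]
For the minimal strata themselves, Euler characteristics were related to
integrals of $\psi_1$ in \cite{CSS}.

For $\cH=B$ and $\mu=(2)$, the hyperelliptic description gives
$\int\psi_1^3=1/1920$, and $\int\xi^3=-1/640$ by \cite{Sau}. Here $D_1=0$. The top
level of $D_3$ is the stratum $(0,0)$, on which $\xi^2=0$. Hence
$\int\xi\eta^2=\int\eta^3=9/640$ and $\int\xi^2\eta=\int\xi^3$. We get
$\chi=-(9+9-1-1)/640=-1/40$, in agreement with \cite{CMZ}.

\subsection{Orbit closures of rank one}
The top level manifolds of an orbit closure in a holomorphic stratum are again
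defined by real equations \cite{Ben}. The periods of a non-zero holomorphic
differential span $\mathbb C$ over $\mathbb R$, so $N^\top\geq2$. Hence $D_1=0$
and $\int\xi\eta^{d-1}=\int\eta^d$. In particular, Teichm\"uller curves have no
vertical boundary. In rank one, $\xi^2$ is numerically trivial by
\cite[Corollary~4.3]{CMS}, and so
\[
\chi(\cH)=2(-1)^d\int_{\oH}\eta^d .
\]

\subsection{The class in $\oM_{g,n}$ does not suffice}
For $\mu=(0,0,0,0,-2)$, the stratum $B\cong\cM_{0,5}$ is the complement of the six
lines $z_i=z_j$ in $\mathbb P^2$. The space $\oM_{0,5}$ is the blow-up of the four
triple points, and $\oB$ is the further blow-up of the three double points. All
$\ell_\Gamma$ equal one. One finds $\int\xi^2=1$, $\int\xi\eta=-5$ and
$\int\eta^2=6$, which add up to $\chi(\cM_{0,5})=2$.

Every other line in $\mathbb P^2$ gives a linear submanifold with $\int\xi=-1$. A
general line has $\int\eta=5$ and $\chi=-4$. A general line through a double point
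has $\int\eta=4$ and $\chi=-3$. These two lines have the same class in
$\oM_{0,5}$.

\subsection{The lower bound in genus zero}
A stratum in genus zero is $\cM_{0,d+3}$, so $\nu=d+1$ and $|\chi|=d!$. The class
$\kappa_1$ is the sum of the pullbacks of the nef classes $\psi_j$ from
$\oM_{0,j}$, for $4\leq j\leq d+3$. Their product has degree $d!$. Hence
$\int\kappa_1^d\geq(d!)^2$, and the left side of \eqref{eq:ineq} is at least
$d!\,(d+1)!/(2d+2)^d\geq6^{-d}|\chi|$.

\section{Chern forms of the Weil--Petersson metric}

This section proves the left inequality in \eqref{eq:ineq}. We first establish it
pointwise, and then show that the boundary does not contribute.

Identify the tangent space of $\cM_{g,n}$ at a punctured surface $X$ with the space
of harmonic Beltrami differentials. These are bounded and tend to zero at the
cusps. Let $dA$ be the hyperbolic area form, of total mass $a=2\pi\nu$. The
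Weil--Petersson metric and its K\"ahler form are
\[
h_{i\bar j}=\int_X\varphi_i\bar\varphi_j\,dA,\qquad
\omega_\WP=\frac{\sqrt{-1}}2\sum h_{i\bar j}\,dz_i\wedge d\bar z_j .
\]
Let $G=2(\Delta+2)^{-1}$, where $\Delta\geq0$ is the Laplacian of $X$. This
operator is self-adjoint and positive definite, it fixes the constants, and it has
a positive symmetric kernel $G(x,y)$. We use three classical facts.
\begin{itemize}
\item[(W1)] In K\"ahler normal coordinates, the tensor
$R_{i\bar jk\bar l}=\partial_k\bar\partial_lh_{i\bar j}$ is given by
\[
R_{i\bar jk\bar l}=P_{i\bar jk\bar l}+P_{i\bar lk\bar j},\qquad
P_{i\bar jk\bar l}=\int_XG(\varphi_i\bar\varphi_j)\,\varphi_k\bar\varphi_l\,dA ,
\]
see \cite{Wol86} and \cite{Wol10}.
\item[(W2)] In plumbing coordinates $(f_e,s_k)$ on $\oM_{g,n}$, the metric is
comparable to $\sum|df_e/f_e|^2(-\log|f_e|)^{-3}+\sum|ds_k|^2$, see \cite{Mas} and
\cite{MZ}.
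\item[(W3)] The form $\omega_\WP/\pi^2$ is the Chern form of a metric on the line
bundle $\kappa_1$, and this metric extends continuously to $\oM_{g,n}$, see
\cite{Wol07} and \cite[Section~4]{Fre}.
\end{itemize}

\subsection{A pointwise inequality}

\begin{prop}\label{prop:pointwise}
Give $\cH$ the induced metric $h$. Then $\Omega^1_\cH$ is Griffiths semipositive,
and at every point
\[
c_d(\Omega^1_\cH,h)>(d+1)\Bigl(\frac{\omega_\WP}{2\pi^2\nu}\Bigr)^d .
\]
\end{prop}

The proof uses two cones of tensors. That $R$ belongs to them corresponds to the
dual Nakano negativity \cite{LSY} and the non-positive curvature operator
\cite{Wu} of the Weil--Petersson metric. Either condition is known to determine the
sign of the Euler form (\cite{BC}, \cite{Kul}). We combine them to compare $R$ with
the curvature of the ball.

\begin{proof}
For tensors $R^1,\dots,R^d$ with four indices in $\{1,\dots,d\}$ put
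\[
\Det(R^1,\dots,R^d)=\frac1{d!}\sum_{\alpha,\beta,\gamma,\delta\in S_d}
\sgn(\alpha\beta\gamma\delta)\prod_{m=1}^d
R^m_{\alpha(m)\,\overline{\beta(m)}\,\gamma(m)\,\overline{\delta(m)}},
\]
and $\Det(R)=\Det(R,\dots,R)$. This form is multilinear and symmetric. It does not
change if the involution $R^*_{i\bar jk\bar l}=R_{i\bar lk\bar j}$ is applied to
all arguments.

Let $\cC_1$ and $\cC_2$ be the convex cones spanned by the tensors
$M_{ik}\overline{M_{jl}}$ and $M_{ij}\overline{M_{lk}}$ respectively, where $M$
runs over complex matrices. If all arguments are generators of the same cone, given
by matrices $M^1,\dots,M^d$, then $\Det$ equals
\[
\frac1{d!}\Bigl|\sum_{\alpha,\beta}\sgn(\alpha\beta)
\prod_mM^m_{\alpha(m)\beta(m)}\Bigr|^2 .
\]
So $\Det$ is non-negative on $\cC_1^d$ and on $\cC_2^d$.

Choose an orthonormal basis $\varphi_1,\dots,\varphi_d$ of the tangent space of
$\cH$, and restrict $R$ and $P$ to it. Let $R^\cH$ be the tensor defined like $R$
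for the induced metric. Expanding the determinant of the curvature matrix gives
\begin{equation}\label{eq:cdform}
c_d(\Omega^1_\cH,h)=\frac{\Det(R^\cH)}{d!}\Bigl(\frac{\omega_\WP}\pi\Bigr)^d .
\end{equation}

\emph{Step 1: $\Det(R^\cH)\geq\Det(R)$.}
With $M_{ik}=\varphi_i(x)\varphi_k(y)+\varphi_k(x)\varphi_i(y)$, (W1) reads
\[
R_{i\bar jk\bar l}=\frac12\iint G(x,y)\,M_{ik}\overline{M_{jl}}\;dA(x)\,dA(y).
\]
Thus $R\in\cC_1$. By the Gauss equation, $R^\cH-R$ is a sum of tensors
$M_{ik}\overline{M_{jl}}$, where $M$ runs over the components of the second
fundamental form. So it lies in $\cC_1$ as well, and multilinearity gives the
inequality. Griffiths semipositivity follows from $R^\cH\in\cC_1$.

\emph{Step 2: $\Det(R)>\Det(R_0)$, where $R_0=P_0+P_0^*$ and
$(P_0)_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}/a$.}
The functions $u_{ij}=\varphi_i\bar\varphi_j-\delta_{ij}/a$ have mean zero. Since
$G$ is self-adjoint and fixes constants,
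\[
P=P_0+P_1,\qquad(P_1)_{i\bar jk\bar l}=\int_XG(u_{ij})\,\overline{u_{lk}}\,dA .
\]
The cone $\cC_2$ consists of the positive semidefinite Hermitian matrices with row
index $(i,j)$ and column index $(l,k)$. It contains $P_0$ and $P_0^*$. It contains
$P_1$ because $G$ is a positive operator. It contains $P^*$ because the kernel of
$G$ is positive: take $M_{ij}=\varphi_i(x)\bar\varphi_j(y)$. Hence $R$ and $R_0$
lie in $\cC_2$.

Both $R$ and $R_0$ are fixed by $*$, and $R-R_0=P_1+P_1^*$. With exponents denoting
repeated arguments, we get
\begin{align*}
\Det(R)-\Det(R_0)&=\sum_{m=0}^{d-1}\Det\bigl(P_1+P_1^*,R^{m},R_0^{d-1-m}\bigr)\\
&=2\sum_{m=0}^{d-1}\Det\bigl(P_1,R^{m},R_0^{d-1-m}\bigr)
\;\geq\;2\Det\bigl(P_1,P_0^{d-1}\bigr).
\end{align*}
The last term is a positive multiple of $\int_XG(u)\,u\,dA$, where
$u=\sum_i|\varphi_i|^2-d/a$. A stratum has at least one marked point, and $u$ tends
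to $-d/a$ at the corresponding cusp. So $u\neq0$, and the term is positive.

Finally, $aR_0$ is the curvature tensor of the Fubini--Study metric on
$\mathbb P^d$. Its top Chern form is $d+1$ times the $d$-th power of the hyperplane
form, so $\Det(R_0)=(d+1)!/a^d$. Insert this into \eqref{eq:cdform}.
\end{proof}

\subsection{Integrating the Chern forms}
The next lemma is a standard fact about potentials with log-log singularities. We
include a proof.

\begin{lemma}\label{lem:loglog}
Let $Y$ be a connected projective manifold of dimension $m$. Let $s\neq0$ be a
section of a Hermitian line bundle with $u=\log|s|^2\leq-2$, and put
$U=\{s\neq0\}$. Let $\theta_1,\dots,\theta_m$ be smooth closed real $(1,1)$-forms
on $Y$. Suppose that $\alpha_k=\theta_k+dd^cw_k$ is semipositive on $U$, where
$w_k$ is smooth on $U$ and $|w_k|\leq C\log(-u)$. Then
\[
\int_U\alpha_1\wedge\dots\wedge\alpha_m=\int_Y\theta_1\wedge\dots\wedge\theta_m .
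\]
\end{lemma}

\begin{proof}
We show by induction on $k$ that, for all smooth closed real $(1,1)$-forms
$\beta_i$ on $Y$, the form $\alpha_1\cdots\alpha_k\beta_{k+1}\cdots\beta_m$ is
integrable on $U$ with integral
$\int_Y\theta_1\cdots\theta_k\beta_{k+1}\cdots\beta_m$. By linearity we may take
the $\beta_i$ to be K\"ahler. Then
$T=\alpha_1\cdots\alpha_{k-1}\beta_{k+1}\cdots\beta_m$ is closed and positive on
$U$.

Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$
on $[-1,\infty)$. Write $\zeta=\rho_1-\rho_2$, with $\rho_i$ smooth and convex,
zero near $-\infty$, and with bounded derivative. The functions $\rho_i(u/r)$ are
smooth on $Y$, and $dd^cu$ is bounded on $U$. So there is a K\"ahler form $\beta$
with
\[
\beta_{i,r}:=dd^c\rho_i(u/r)+\beta/r\geq0\qquad\text{for all }r\geq1 .
\]
The function $\zeta_r=\zeta(u/r)$ is supported in the compact set $\{u\geq-2r\}$,
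and $dd^c\zeta_r=\beta_{1,r}-\beta_{2,r}$. By Stokes' theorem,
\[
\Bigl|\int_U\zeta_r(\alpha_k-\theta_k)T\Bigr|
=\Bigl|\int_Uw_k\,dd^c\zeta_r\,T\Bigr|
\leq C\log(2r)\int_U(\beta_{1,r}+\beta_{2,r})T .
\]
By the induction hypothesis the last integral is $O(1/r)$. As $r\to\infty$, the
functions $\zeta_r$ increase to $1$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:CW}
We have
\[
\int_\cH c_d(\Omega^1_\cH,h)=\int_{\oH}c_d(\cE)\qquad\text{and}\qquad
\int_\cH\Bigl(\frac{\omega_\WP}{\pi^2}\Bigr)^d=\int_{\oH}\kappa_1^d .
\]
\end{prop}

\begin{proof}
We may assume that $\cH$ is irreducible. Pull everything back along a generically
finite surjection $Z\to\oH$ from a connected projective manifold. Let $s$ be the
pullback of the section defining $\partial\cM_{g,n}$, with a metric scaled as in
Lemma~\ref{lem:loglog}. The second identity follows from that lemma and (W3).

By Proposition~\ref{prop:quotient}, a smooth metric on
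$\Omega^1_{\oM_{g,n}}(\log\partial\cM_{g,n})$ induces a smooth quotient metric
$h_0$ on $\cE$. In the interior, $h$ is the quotient of the dual Weil--Petersson
metric. So (W2) gives
\[
C^{-1}h_0\leq h\leq C(-u)^3h_0\quad\text{on }\cE .
\]
Let $\mathbb P(\cE)\to Z$ be the bundle of one-dimensional quotients. By these
bounds and Griffiths semipositivity, the form $c_1(\cO(1),h)$ satisfies the
hypotheses of Lemma~\ref{lem:loglog}. The fiber integrals of its powers are the
Segre forms of $(\cE,h)$, that is, the components of $c(\cE^\vee,h)^{-1}$
\cite{Mou}.

Apply the lemma on the fiber powers of $\mathbb P(\cE)$ over $Z$. It shows that
every product of Segre forms of total degree $d$ is integrable and computes the
corresponding Segre number. The top Chern form is a polynomial in the Segre forms,
so the first identity follows.
\end{proof}

\section{Inequalities and finiteness}

We now combine the formulas for the Chern classes with the positivity of $\cE$.

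\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
The left inequality in \eqref{eq:ineq} follows from
Propositions~\ref{prop:pointwise} and~\ref{prop:CW} and from \eqref{eq:GB}.

The bundle
$\Omega^1_{\oM_{g,n}}(\log\partial\cM_{g,n})=\pi_*\bigl(\omega_\pi^{\otimes2}(\sum z_i)\bigr)$
is nef by Koll\'ar's semipositivity theorem \cite[Section~4]{Kol}, see also
\cite{AP}. By Proposition~\ref{prop:quotient}, $\cE$ is nef too. Consequently every
Schur polynomial in the Chern classes of $\cE$ has non-negative degree on every
subvariety of the appropriate dimension. This is \cite[Theorem~2.5]{DPS}, applied on
a smooth projective cover. In particular all summands of \eqref{eq:inverse} are
non-negative. The summand $J=\emptyset$ is $(-1)^d\chi(\cH)$, which gives the right
inequality. If there is no vertical divisor, this is the only summand.

Suppose conversely that there is a vertical divisor, and choose
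$\Gp\in\LG_L^+(\cH)$ with $L\geq1$ maximal. Then no point of $D_\Gp$ has an
additional level passage. So $\xi_i$ restricts to $\xi^{[-a]}$ for all $i\in I_a$,
and
\[
\int_{D_\Gp}c_{d-L}(\cE)=N_0\cdots N_L\cdot V,\qquad\text{where }
V=\int_{D_\Gp}\prod_{a=0}^L\bigl(\xi^{[-a]}\bigr)^{N_a-1}.
\]
We must show $V>0$. Over $\cH^s_\Gp$, consider the family of subcurves on level
$-a$. The differential identifies $c_1(\omega_{\log})$ with $\xi^{[-a]}$ plus a
combination of the sections given by marked points and vertical nodes. Since
$\omega_{\log}$ is trivial along these sections, we get
$\kappa_1=\sum_a\nu_a\xi^{[-a]}$, where $\nu_a>0$ is the degree of $\omega_{\log}$
on level $-a$. Thus $V$ is a positive multiple of $\int_{D_\Gp}\kappa_1^{d-L}$.

This integral is positive, because $D_\Gp\to\oM_{g,n}$ contracts no curve. Indeed,
along a contracted complete curve the pointed stable curve is constant, after a
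finite cover. The relative scales of the differentials on vertices of the same level
are then invertible functions, hence constant. So the curve is also contracted by the
finite map $\oH\to\oB$, which is impossible. This proves that the right inequality is
strict.

It remains to prove \eqref{eq:allchern}. By Pieri's rule, both
$c_{i_1}\cdots c_{i_k}-c_d$ and $c_1^d-c_{i_1}\cdots c_{i_k}$ are non-negative
combinations of Schur polynomials. It therefore suffices to bound $\int c_1(\cE)^d$.
Let $\delta$ be the boundary divisor of $\oM_{g,n}$ and let $b$ be the largest
$\ell_\Gamma$ for $\Gamma\in\LG_1(B)$, or zero if there is none. Choose $C'>0$ such
that $C'\kappa_1-(m_1+1)\psi_1-b\delta$ is nef on $\oM_{g,n}$. By
Theorem~\ref{thm:roots},
\[
c_1(\cE)=N\eta-\sum_jjD_j .
\]
Together with \eqref{eq:etapsi}, this shows that $NC'\kappa_1-c_1(\cE)$ is the sum of
a nef class and an effective divisor on $\oH$. Since $\kappa_1$ and $c_1(\cE)$ are
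nef, it follows that $\int c_1(\cE)^d\leq(NC')^d\int\kappa_1^d$. As $d\leq\dim B$,
the constant is bounded in terms of $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose there are infinitely many distinct orbit closures whose projectivizations
$\cH_k$ satisfy $|\chi(\cH_k)|\leq T$. We may assume that they have the same
dimension $d$. The stratum $B$ injects into $\cM_{g,n}$. Let $Z_k$ be the image of
$\oH_k$ in the coarse space of $\oM_{g,n}$.

The automorphism groups of points of $\cM_{g,n}$ have bounded order. So by
\eqref{eq:ineq} the $Z_k$ have bounded degree with respect to the ample class
$\kappa_1$. Chow varieties are compact, so a subsequence converges to a
$d$-dimensional cycle $Z$. Every limit of points $z_k\in Z_k$ lies in the support of
$Z$.

By \cite[Theorem~2.3 and Corollary~2.5]{EMM}, we may pass to a further subsequence
such that all our orbit closures lie in one orbit closure $\Omega\cH$, and their
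affine measures converge to the affine measure of $\Omega\cH$. Every point of $\cH$
is then a limit of points of the $\cH_k$. Hence $\cH$ maps into the support of $Z$,
and $\dim\cH\leq d$. Since $\cH$ is irreducible, $\cH_k=\cH$ for all $k$. This is a
contradiction.
\end{proof}

\end{document}
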